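\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\tPc}{\widetilde{\mathcal{P}}}
\newcommand{\tQc}{\widetilde{\mathcal{Q}}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\com}{\operatorname{Com}}
\newcommand{\lf}{{-}}

\title[Compatible CL-labellings give PBW bases up to antisymmetry]
{Compatible CL-labellings give Poincar\'e--Birkhoff--Witt bases up to antisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bellier-Mill\`es, Delcroix-Oger and Hoffbeck derives a
Poincar\'e--Birkhoff--Witt basis of a basic-set operad from compatible
CL-labellings of its partition posets. We give a short proof of all the
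required properties of this basis except the antisymmetry of the order on
trees, which we prove for algebras and for labellings satisfying a left comb
condition. We then show that the exception cannot be removed: some operad
satisfies the hypotheses and has no such basis on its set of generators.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A maximal chain in the lattice of partitions of a finite set records a
sequence of mergers, that is, a binary tree with an ordering of its vertices.
Vallette \cite{V} extended this picture to basic-set operads, in order to read
their Koszulness on posets. Bellier-Mill\`es, Delcroix-Oger and Hoffbeck
stated a combinatorial counterpart \cite[Theorem 3.9]{BDH}: a quadratic
basic-set operad whose partition posets carry CL-labellings compatible with
isomorphisms of subposets has a partially ordered Poincar\'e--Birkhoff--Witt
(PBW) basis. Their basis consists of the trees underlying the increasing
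chains. Their proof, the only one we know, compares the least chains above
different trees, builds increasing chains by an induction on intertwined
forests, and resolves critical pairs.

Our purpose is to give a shorter argument, which needs none of these three
steps. To compare two vertices lying far apart in a chain, we place beside the
tree a copy of one of its vertices, and compare both of them with this copy.

\emph{We do not obtain the statement at full strength, because the form in
which it is argued in \cite{BDH} is false.} Under the original hypotheses, our
main theorem gives all the PBW axioms with respect to a \emph{preorder} on
trees. We prove that this preorder is a partial order under a condition on
trees with two vertices. The condition holds for all associative algebras and
for the example treated in \cite{BDH}. In general it cannot be dropped: we
construct an operad satisfying the hypotheses for which no set of trees on the
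given generators is a PBW basis, whatever the partial order.

Two questions are not settled here. Our counter-example has unary and binary
generators, and we do not know whether antisymmetry can fail for a connected
operad. Moreover, as in the proof in \cite{BDH}, our trees are always labelled
by the set-theoretic generators. The weaker assertion that a PBW basis exists
after some linear change of generators is neither proved nor refuted.

The basis and the rewriting relation used below come from \cite{BDH}.
Straightening a chain one descent at a time goes back to Bj\"orner and Wachs
\cite{B,BW}; Lacina \cite{L} studies these steps as polygon moves, and Quinn
\cite{Q} relates lexicographic shellings to Gr\"obner bases of incidence
algebras. Following the path to the least leaf is an idea from the orders of
\cite{H,DK}. For monoids, Dehornoy and Guiraud \cite{DG} showed that quadratic
rewriting with unique normal forms need not terminate.

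\subsection*{Outline of the paper}
Sections 1 and 2 fix the definitions. Section 3 contains the main theorem and
its whole proof. Section 4 locates the error in the original argument and
presents the counter-example.

\subsection*{Notation}
The ground ring is $\mathbb Z$ or a field. We write $\tPc=\Tc(E)/(R)$ for a
symmetric operad in sets with quadratic relations and finitely many
generators, all of positive arity, and $\Pc$ for its linearisation. Statements
of \cite{BDH} are numbered as in the arXiv version.

\section{Operads and their bases}

This section sets up our vocabulary on trees and recalls what a PBW basis is.

\subsection{Trees}
A \emph{tree} is an element of the free set operad $\Tc(E)$, and its
\emph{weight} is its number of vertices. An internal edge joins a
\emph{child} to its \emph{parent}, which is nearer to the root. We index each
input of a vertex by the least leaf above it. An internal edge then determines
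a tree of weight two, taken up to increasing renumbering of its leaves; these
are the \emph{quadratic subtrees}. A \emph{shuffle composition}
$\alpha\circ_{i,w}\beta$ grafts $\beta$ on a leaf of $\alpha$, and renumbers
the indices of each of the two trees increasingly \cite{H,DK}. In particular,
it preserves their quadratic subtrees.

\subsection{PBW bases}
A preorder on trees is \emph{admissible} if generators of smaller arity are
smaller, and if
\[
\alpha\le\alpha',\ \beta\le\beta'\ \Longrightarrow\
\alpha\circ_{i,w}\beta\le\alpha'\circ_{i,w}\beta'
\]
whenever $\alpha,\alpha'$ have the same arity and so do $\beta,\beta'$. We
write $t'<t$ if $t'\le t$ and $t\not\le t'$.

\begin{defi}\label{pbw}
A set $\Bc$ of trees \emph{satisfies the PBW axioms} for an admissible
preorder if it contains the unit and $E$, represents a basis of $\Pc$, and has
the following properties.
\begin{enumerate}
\item A shuffle composite of two elements of $\Bc$ lies in $\Bc$, or is equal
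in $\Pc$ to a linear combination of strictly smaller elements of $\Bc$.
\item A tree lies in $\Bc$ if and only if all its quadratic subtrees do.
\end{enumerate}
If the preorder is a partial order, $\Bc$ is a \emph{PBW basis}.
\end{defi}

The last notion is \cite[Definition 1.4]{BDH}, with $E$ as the basis of the
module of generators.

\section{Posets}

We describe the chains of the partition posets by words, and then express the
compatibility hypothesis in this language.

\subsection{Partition posets and words}
From now on $\tPc$ is \emph{basic-set}: all the maps
$\nu\mapsto\nu(\nu_1,\dots,\nu_j)$ are injective. A \emph{$\tPc$-partition} is
a set partition in which each block $I$ carries an element of $\tPc(I)$. We
have $\lambda\le\omega$ if every block of $\omega$ is obtained by applying an
operation of $\tPc$ to blocks of $\lambda$. The poset $\Pi^{(l)}$ is the union
of the intervals $[\hat0,\nu]$, where $\nu$ is an operation of weight $l$,
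seen as a partition with one block, and $\hat0$ consists of singletons
carrying the unit.

A covering relation applies a single generator to some blocks. We index the
inputs of this generator by the minima of these blocks, and call the result a
\emph{move}. It is unique because $\tPc$ is basic-set; it is denoted by
$\delta_\lambda^\omega$ in \cite{BDH}. The moves along a saturated chain form
a \emph{word}, by which we mean a list of the vertices of a forest, with their
indices, in which children precede their parents. Again because $\tPc$ is
basic-set, two words lead from $\lambda$ to the same partition exactly when
their forests represent the same operations. In particular, the maximal chains
of $[\hat0,\nu]$ are the words of the trees representing $\nu$; compare
\cite[Theorem 7]{V}.

Two consecutive moves $m,n$ either are \emph{disjoint}, meaning that they
share no index, or form a quadratic tree with child $m$ and parent $n$. In the
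first case, the interval they span has exactly two maximal chains, $mn$ and
$nm$.

We allow rational numbers as indices, and call two words \emph{similar} if
they differ by an increasing bijection of their indices. If some generator has
arity at least two, every forest can be grafted on a sufficiently large tree.
Every word is then similar to the beginning of a maximal chain of some
$\Pi^{(l)}$.

\subsection{Compatible CL-labellings}
A \emph{chain-edge labelling} assigns to each edge of each maximal chain an
element of a poset, which depends only on the part of the chain up to and
including that edge. A \emph{rooted interval} is an interval
$[\lambda,\omega]$ together with a saturated chain from $\hat0$ to $\lambda$;
its maximal chains inherit labels. We have a \emph{CL-labelling} if every
rooted interval has exactly one maximal chain with strictly increasing labels,
and this chain lexicographically precedes all the others.

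\begin{defi}[{\cite[Section 2.4]{BDH}}]
An \emph{isomorphism} between intervals of the posets $\Pi^{(l)}$ is a poset
isomorphism which transforms all moves by one increasing bijection of indices.
CL-labellings of the $\Pi^{(l)}$ are \emph{compatible} if every isomorphism,
whatever the roots, induces a map on labels which preserves increasing chains,
non-increasing chains and the lexicographic comparison of chains.
\end{defi}

Similar words span isomorphic intervals. So, for compatible labellings,
whether the labels increase along two consecutive moves $m,n$ depends only on
the similarity class of the word $mn$. We write $m\nearrow n$ when they do.
This is the only consequence of compatibility that we shall use. By uniqueness
of increasing chains,
\begin{equation}\label{alt}
\text{if $m,n$ are disjoint, exactly one of $m\nearrow n$ and $n\nearrow m$
holds.}
\end{equation}

\section{Main theorem}

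Throughout this section, the posets $\Pi^{(l)}$ carry compatible
CL-labellings.

\subsection{From increasing chains to the PBW axioms}
Call a quadratic tree with child $m$ and parent $n$ \emph{good} if
$m\nearrow n$. Every operation of weight two is represented by exactly one
good tree.

\begin{defi}
A \emph{rule} replaces a quadratic tree which is not good, its \emph{source},
by the good tree representing the same operation, its \emph{target}. We write
$t\to t'$ if $t'$ results from applying a rule to a quadratic subtree of $t$.
We put $t'\le t$ if zero or more such steps lead from $t$ to $t'$, or if $t'$
has smaller arity than $t$.
\end{defi}

This preorder is admissible, since shuffle compositions preserve quadratic
subtrees.

\begin{lem}\label{trans}
Suppose that some generator has arity at least two. Let $mnn'$ be a word in
which $n$ and $n'$ are disjoint. If $m\nearrow n\nearrow n'$, then
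$m\nearrow n'$.
\end{lem}

\begin{proof}
Realise $mnn'$ and $mn'n$ as chains starting at $\hat0$. Let
$\ell_1,\ell_2$ be the first two labels of the former, and $\ell_1,\ell_2'$
those of the latter. The former is increasing, so it comes first
lexicographically. Hence $\ell_1<\ell_2\le\ell_2'$.
\end{proof}

\begin{lem}\label{copy}
If a tree has a word $m_1\cdots m_l$ with $m_1\nearrow\cdots\nearrow m_l$,
then all its quadratic subtrees are good.
\end{lem}

\begin{proof}
Let $m_j$ be the parent of $m_i$. We must show that $m_i\nearrow m_j$, and may
assume $j>i+1$. Then $m=m_{i+1}$ is disjoint from $m_i$. In particular, the
tree has a vertex of arity at least two.

The indices of the tree are integers. Let $m^-$ and $m^+$ be the copies of $m$
with all indices shifted by $-\frac13$ and $+\frac13$. They are disjoint from
every $m_k$. The words $m^-m$ and $mm^+$ are similar, so by \eqref{alt} one of
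the two copies, say $n$, satisfies $n\nearrow m$. Moreover $m_i\nearrow n$,
because $m_in$ is similar to $m_im$.

Next, $n\nearrow m_k$ implies $n\nearrow m_{k+1}$. Otherwise we would have
$m_k\nearrow m_{k+1}\nearrow n$, hence $m_k\nearrow n$ by Lemma \ref{trans},
contradicting \eqref{alt}. Starting from $k=i+1$, we reach $n\nearrow m_j$.
Lemma \ref{trans}, applied to the word $m_i\,n\,m_j$, now gives
$m_i\nearrow m_j$.
\end{proof}

A quadratic tree is a \emph{left comb} if its least leaf is an input of the
child.

\begin{thm}\label{main}
Let $\tPc$ be a quadratic basic-set operad whose partition posets carry
compatible CL-labellings. Let $\Bc$ be the set of trees underlying the
increasing maximal chains of the intervals $[\hat0,\nu]$, for $\nu\in\tPc$.
\begin{enumerate}
\item[(i)] The set $\Bc$ satisfies the PBW axioms for the preorder $\le$.
\item[(ii)] Suppose that the targets of all rules are left combs, or that the
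sources of all rules are left combs. Then $\le$ is a partial order, so that
$\Bc$ is a PBW basis of $\Pc$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The set $\Bc$ contains exactly one tree for each operation. So it
represents a basis and contains the unit and $E$. Its elements of weight two
are the good trees.

Take any word of any tree $t$. If two consecutive labels fail to increase,
replace the two moves by the increasing chain of the rooted interval they
span. This either exchanges two disjoint moves, which leaves the tree
unchanged, or applies a rule. The chain becomes lexicographically smaller, so
we reach the increasing chain after finitely many replacements. Thus $t$ can
be rewritten into its representative $t_{\Bc}\in\Bc$.

If all quadratic subtrees of $t$ are good, no rule applies, so $t=t_{\Bc}$.
Lemma \ref{copy} is the converse, and axiom (2) follows. As no rule applies to
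$t_{\Bc}$, we have $t_{\Bc}<t$ for every $t\notin\Bc$, which gives axiom (1).

(ii) Suppose that there is a cycle $t\to\cdots\to t$, and take one of least
weight. Call the path from the least leaf to the root the \emph{spine}. A
quadratic subtree whose parent is on the spine has two vertices there if it is
a left comb, and one otherwise. By hypothesis the length of the spine is
therefore monotone along the cycle, hence constant. So each step either takes
place inside a subtree hanging from the spine, or replaces a left comb of the
spine by a left comb and leaves the hanging subtrees intact.

By minimality there is no step of the first kind. Replacing each hanging
subtree by its least leaf, we obtain a cycle of trees with all their vertices
on the spine. Such a tree has only one word, and each step makes its labels
lexicographically smaller. This is absurd.
\end{proof}

\subsection{Examples: algebras and commutative operads}\label{examples}
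In an associative algebra every quadratic tree is a left comb. For algebras,
Theorem \ref{main} is therefore the full statement of
\cite[Theorem 3.9]{BDH}.

For $\com$, the labelling of \cite{B} used in \cite{BDH} gives the merger of
two blocks with minima $i<j$ the label $j$. The only good tree is the left
comb $\mu(\mu(1,2),3)$, so (ii) applies. It also applies to the labelling of
\cite{GW} for the operad $\com^2$, shown to be compatible in \cite{GHQ}.
Indeed, those labels are compared first by $i$, so every good tree is a left
comb.

\section{Study of antisymmetry}

We give two counter-examples. The first concerns the argument for antisymmetry
in \cite{BDH}, and the second concerns the conclusion.

\subsection{First counter-example}
According to \cite[Lemma 3.6]{BDH}, if $t\to t'$, then the least chain of $t'$
precedes the least chain of $t$. For $\com$ with the labelling of Section
\ref{examples}, consider the step
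\[
t=\mu(\mu(1,4),\mu(2,3))\ \longrightarrow\ t'=\mu(\mu(\mu(1,4),2),3).
\]
The chains of $t$ have labels $(3,4,2)$ and $(4,3,2)$, and the only chain of
$t'$ has labels $(4,2,3)$. So the assertion fails. Its proof places the parent
of the rewritten edge immediately after the child, which is impossible while
another input of the parent is unfinished.

\subsection{Second counter-example}
Take unary generators $o,a,b,c,d$ and binary generators $r,s,x,y,z$ without
symmetry; the set $E$ also contains their transposes. Trees are then planar,
with arbitrarily numbered leaves. Our relations keep the leaves in their
planar order, so we omit the numbers. We write parents first and denote a leaf
by $\lf$. For a generator $g$, put $\bar g=o$ if $g$ is unary and $\bar g=r$
if $g$ is binary.

Let $\tQc$ be the operad with the following relations, written as rules. There
are seven special ones,
\begin{equation}\label{special}
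\begin{gathered}
s(\lf,a)\to cs,\qquad s(b,\lf)\to x(\lf,a),\qquad cx\to x(\lf,a),\\
dc\to dd,\qquad dx\to cy,\qquad dy\to z(b,\lf),\qquad dz\to ds,
\end{gathered}
\end{equation}
and two families,
\begin{align}
r\circ_i g&\to or &&(g\text{ unary}),\label{pull}\\
v\circ_i g&\to v\circ_i\bar g &&(v\in\{o,r,a,s\},\ g\notin\{o,r\}).
\label{forget}
\end{align}
From the sources in \eqref{forget} we exclude $aa$ and the sources of
\eqref{special} and \eqref{pull}. The point of the construction is the cycle
\begin{equation}\label{cycle}
\begin{split}
ds(b,a)&\to dcs(b,\lf)\to dcx(\lf,a)\to ddx(\lf,a)\\
&\to dcy(\lf,a)\to ddy(\lf,a)\to dz(b,a)\to ds(b,a).
\end{split}
\end{equation}

A tree is \emph{normal} if no rule applies to it. The \emph{shadow} of a tree
$t$ with $k$ unary vertices is $\bar t=o^k\rho$, where $\rho$ is obtained by
erasing these vertices and labelling the others by $r$. All relations preserve
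shadows. Below, $\sigma$ and $\sigma'$ denote shadows, possibly trivial. The
normal trees with root $o$ or $r$ are the non-trivial shadows. Those with root
$a$ are the $a^k\sigma$ with $k\ge1$, and those with root $s$ are the
$s(\sigma,\sigma')$.

\begin{prop}\label{normal}
Each operation of $\tQc$ is represented by exactly one normal tree.
\end{prop}

\begin{proof}
Following van der Waerden's method \cite{W}, we let the generators act on
normal trees. Put $t^\circ=t$ if the root of $t$ is $a$, and $t^\circ=\bar t$
otherwise. Define
\begin{gather*}
o\cdot t=\overline{ot},\qquad r\cdot(t,t')=\overline{r(t,t')},\qquad
a\cdot t=at^\circ,\\
s\cdot(bt,t')=c\cdot x(t,t')=x(t,a\cdot t'),\\
d\cdot x(t,t')=cy(t,t'),\qquad d\cdot y(t,t')=z(bt,t'),\\
d\cdot z(bt,t')=d\cdot cy(t,t')=cy(t,a\cdot t').
\end{gather*}
If $t$ does not have root $b$ and $(t')^\circ=a^k\sigma$ with $k\ge0$, define
\[
s\cdot(t,t')=c^ks(\bar t,\sigma),\qquad
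d\cdot z(t,t')=d^{k+1}s(\bar t,\sigma).
\]
If $ct$ is normal and $t$ does not have root $y$, define
$d\cdot ct=d\cdot(d\cdot t)$. In all remaining cases the action is grafting.
The recursive clause is a valid induction on the weight: every value
$d\cdot t$ has one of the forms $dt_1$, $cy(t_1,t_2)$, $z(bt_1,t_2)$, on which
the action of $d$ is given outright.

Each formula follows from the relations, yields a normal tree, and agrees with
grafting when the grafted tree is normal. So evaluating a tree from the leaves
to the root gives an equivalent normal tree, and fixes normal trees. It
remains to check that the action satisfies the relations.

For \eqref{pull} and \eqref{forget}, note that $o,r,a,s$ see only the shadows
of their arguments, with two exceptions: an argument with root $a$ under $a$
or on the right of $s$, and an argument with root $b$ on the left of $s$. Only
the action of $a$ produces the root $a$, and only that of $b$ produces the
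root $b$. The exceptions thus correspond to the excluded sources $aa$,
$s(\lf,a)$ and $s(b,\lf)$.

For $s(\lf,a)=cs$, evaluate on $(t,t')$ with $(t')^\circ=a^k\sigma$. Both
sides give $x(t_1,a^{k+2}\sigma)$ if $t=bt_1$, and $c^{k+1}s(\bar t,\sigma)$
otherwise. For $dc=dd$, both sides send $x(t,t')$ and $y(t,t')$ to
$cy(t,a\cdot t')$, and they agree by definition on other trees. It follows
that $d\cdot c^ks(\bar t,\sigma)=d^{k+1}s(\bar t,\sigma)$. With this equality,
$dz=ds$ and the four remaining special relations can be read off the
definitions.
\end{proof}

\begin{prop}
The operad $\tQc$ is basic-set.
\end{prop}

\begin{proof}
Fix a generator $g$ and a position $i$. It suffices to recover a normal tree
$t$ from the normal form of $t\circ_ig$. In most cases this normal form is
$t\circ_ig'$, where $g'$ is $g$, or $\bar g$, or $d$ (if $g=c$), or $s$ (if
$g=z$). We then recover $t$ by deleting $g'$.

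The table lists all other cases. It shows the part of $t$ containing leaf $i$
and what this part becomes in the normal form. Here $k\ge1$, and $\rho$ is a
maximal non-trivial subtree labelled by $r$. Powers of $c$ and $d$ are
maximal, and $c^0s$ means that $s$ has no parent $c$ or $d$.
\[
\begin{array}{l|ll}
g\text{ unary}&\rho\mapsto o\rho\\
g=a&c^{k-1}s(\sigma,\lf)\mapsto c^{k}s(\sigma,\lf)
   &d^ks(\sigma,\lf)\mapsto d^{k+1}s(\sigma,\lf)\\
g=b&c^{k-1}s(\lf,\sigma)\mapsto x(\lf,a^k\sigma)
   &d^ks(\lf,\sigma)\mapsto cy(\lf,a^k\sigma)\\
g=x&c^k\mapsto x(\lf,a^k)&d^k\mapsto cy(\lf,a^{k-1})\\
g=y&d\mapsto z(b,\lf)&d^{k+1}\mapsto cy(\lf,a^k)
\end{array}
\]
By maximality the resulting trees are normal. None of them is of the form
$t'\circ_ig'$ with $g'$ as above. For a given $g$, the vertex carrying leaf
$i$, together with its parent when this vertex is $s$, shows which
substitution was made. Each substitution can be read backwards, so $t$ is
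determined.
\end{proof}

\begin{prop}
The partition posets of $\tQc$ admit compatible CL-labellings.
\end{prop}

\begin{proof}
Define the \emph{height} $h(m)$ of a move with least index $i$ by
\[
\begin{array}{c|cccc}
\text{generator}&r&o&s,a&d,c,b,y,x,z\\ \hline
h(m)&(0,-i)&(1,-i)&(2,i)&(3,-i)
\end{array}
\]
and compare heights lexicographically. Put $m<m'$ if $h(m)<h(m')$, or if the
heights are equal and the generator of $m$ comes strictly earlier in the
table. Call a word $mn$ an \emph{ascent} if it is a normal quadratic tree, or
if $m,n$ are disjoint and $h(m)<h(n)$. We need three facts.

(a) \emph{If $h(m)<h(n)$, then $mn$ is an ascent; if $h(m)>h(n)$, it is not.}
Only quadratic trees need checking. If the first coordinates of the heights
differ, the tree is normal exactly when that of the child is smaller. If they
agree, recall that the least index of the parent is at most that of the child.
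For first coordinate $2$ this gives $h(m)\ge h(n)$, with equality for the only
normal tree, $aa$. For the others it gives $h(m)\le h(n)$, with equality for
the non-normal trees, since their parents are unary.

(b) \emph{If $mn$ is an ascent and $mn'$ is a word with $n<n'$, then $mn'$ is
an ascent.} By (a) we may assume that the three heights are equal. Both words
are then quadratic trees. Within one column of the table, the parents which
form a non-normal tree with a given child make up an initial segment, namely
$\emptyset$, $\{s\}$, $\{s,a\}$, $\{d\}$ or $\{d,c\}$.

(c) \emph{If $mn$ is not an ascent, then an exchange or a rule turns it into a
word $m'n'$ with $m'<m$.} This is clear for exchanges, as disjoint moves have
different heights. The rules with sources $s(\lf,a)$, $dc$, $dx$, $dy$ change
the child from $a,c,x,y$ to $s,d,y,b$ respectively, without increasing its
height. All other rules lower the first coordinate of its height.

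Now label each edge of a maximal chain by the whole word read from $\hat0$ up
to and including that edge. Order these labels by putting
\[
\gamma m\le\gamma m'\gamma'\quad\text{if $m\le m'$ and all consecutive pairs
in $m'\gamma'$ are ascents,}
\]
where the words $\gamma,\gamma'$ may be empty. This relation is transitive by
(b). It is antisymmetric, since two labels related in both directions have the
same length. Two consecutive labels increase exactly at an ascent, and two
chains of a rooted interval compare lexicographically as their first distinct
moves do. These descriptions do not involve the root and are invariant under
similarity. As labels record the chain, isomorphisms of rooted intervals
induce bijections on labels. This gives compatibility.

By (c), every non-increasing maximal chain of a rooted interval is
lexicographically preceded by an increasing one. It remains to show that the
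increasing chain is unique. By (a), heights weakly increase along such a
chain. Vertices of equal height have the same least leaf, so they lie on one
path and are listed in the order of that path. Hence the chain is determined
by its forest. Moreover, a child and its parent either have strictly
increasing heights or are consecutive in the chain, and in both cases they
form an ascent. So the forest is normal, and it is unique by Proposition
\ref{normal}.
\end{proof}

\begin{thm}
The operad $\tQc$ satisfies the hypotheses of Theorem \ref{main}\textup{(i)},
but no set of trees labelled by $E$ is a PBW basis of its linearisation.
\end{thm}

\begin{proof}
The hypotheses have just been checked. Suppose that $\Bc$ is a PBW basis, and
consider only trees whose leaves are numbered from left to right. The set
$\Bc$ contains exactly one tree for each operation. In particular, it contains
every quadratic tree which occurs in no relation. Using axiom (2), we show
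that it contains all the targets in \eqref{special}.

In $\tQc$ we have
\[
dcc=dcd,\qquad dz(c,\lf)=dz(o,\lf),\qquad cx(\lf,c)=cx(\lf,o).
\]
If $dc$, $dz$ or $cx$ were in $\Bc$, both sides of the corresponding equality
would be too. So none of them is, and $dd,ds\in\Bc$. Then $dds\in\Bc$, and the
equality $dds=ds(\lf,a)$ excludes $s(\lf,a)$. Thus $cs\in\Bc$.

Next, the five trees
\[
ddx,\qquad cy(\lf,a),\qquad ddy,\qquad ds(b,\lf),\qquad dx(\lf,a)
\]
represent the same operation. Since $dx$ or $cy$ lies in $\Bc$, so does one of
the first two, and the last three do not. The third excludes $dy$, so
$z(b,\lf)\in\Bc$. The fourth excludes $s(b,\lf)$, so $x(\lf,a)\in\Bc$. The
fifth then excludes $dx$, so $cy\in\Bc$.

By axiom (1), each target in \eqref{special} is smaller than its source. By
admissibility, each tree in \eqref{cycle} is at most the preceding one. These
seven trees are distinct, which contradicts antisymmetry.
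\end{proof}

\end{document}
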